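\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{fact}[claim]{Fact}
\newtheorem{definition}[claim]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[claim]{Remark}

\def\eps{{\varepsilon}}
\def\sT{{\sf T}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Var{{\sf Var}}
\def\Cov{{\sf Cov}}
\def\reals{\mathbb{R}}
\def\normal{{\sf N}}
\def\Ber{{\sf Ber}}
\def\md{{\mathrm d}}
\def\hx{\widehat{x}}
\def\hu{\widehat{u}}
\def\hv{\widehat{v}}
\def\hX{\widehat{X}}
\def\Mmmse{{\sf M\text{-}mmse}}
\def\Smmse{{\sf S\text{-}mmse}}
\def\mseAMP{{\sf mse_{AMP}}}
\def\lsp{\lambda_{\rm sp}}
\def\lit{\lambda_{\rm IT}}
\def\lamp{\lambda_{\rm AMP}}
\def\teps{\widetilde{\eps}_*}
\newcommand\norm[1]{\lVert{#1}\rVert}

\title{The Exact Range of Optimality of\\ Approximate Message Passing in Sparse PCA}
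\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sparse PCA with a Bernoulli spike of density $\eps$, in the spiked Wigner and spiked Wishart models. Deshpande and Montanari showed that Approximate Message Passing (AMP) attains the minimum mean squared error whenever a scalar fixed point equation is uniquely solvable at all signal-to-noise ratios. Later descriptions of the phase diagram rest on numerical solution of that equation, or on the assumption that it has at most three solutions. We prove this assumption and derive the phase diagram. In the Wigner model, AMP is optimal at every signal-to-noise ratio if and only if $\eps\ge\eps_*$, where $0.041<\eps_*<0.042$. For smaller $\eps$ it is suboptimal on exactly one closed interval. In the Wishart model we obtain the critical density as a function of the aspect ratio. The main tool is a new differential inequality for the estimation error of a binary input in Gaussian noise.
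\end{abstract}

\section{Introduction}
Let $x\in\reals^n$ have i.i.d.\ $\Ber(\eps)$ entries, with $\eps\in(0,1)$. In the \emph{spiked Wigner} model one observes
\begin{align}
Y=\sqrt{\frac{\lambda}{n}}\,xx^\sT+Z, \label{eq:wig}
\end{align}
where $Z$ is symmetric and $(Z_{ij})_{i\le j}$ are i.i.d.\ $\normal(0,1)$, independent of $x$. In the \emph{spiked Wishart} model one observes
\begin{align}
Y=\sqrt{\frac{\lambda}{n}}\,uv^\sT+Z. \label{eq:wish}
\end{align}
Here $u\in\reals^m$ and $Z\in\reals^{m\times n}$ have $\normal(0,1)$ entries, $v\in\reals^n$ has $\Ber(\eps)$ entries, all entries are independent, and $m/n\to\alpha\in(0,\infty)$.

The goal is to estimate $X=xx^\sT$, or $X=uv^\sT$. The error of an estimator $\hX$ is $\E\norm{\hX-X}_F^2$ divided by the number of entries of $X$. We write $\Mmmse(\lambda,n)$ for the smallest possible error. We write $\mseAMP(\lambda)$ for the error of Bayes-optimal approximate message passing (AMP), in the limit where first $n$ and then the number of iterations tend to infinity. AMP is \emph{optimal} at $\lambda$ if
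\[
\lim_{n\to\infty}\Mmmse(\lambda,n)=\mseAMP(\lambda),
\]
and \emph{strictly suboptimal} if $\limsup_n\Mmmse(\lambda,n)<\mseAMP(\lambda)$.

Both errors are governed by the scalar observation $\sqrt y\,X_0+N$, where $X_0\sim\Ber(\eps)$ and $N\sim\normal(0,1)$ are independent. Let $\Smmse(X_0,y)$ be the minimum mean squared error in estimating $X_0$ from it, and set
\[
q(y)=\eps-\Smmse(X_0,y).
\]
Deshpande and Montanari \cite{DM} proved that AMP is optimal in model \eqref{eq:wig} for all $\lambda$ when $\eps$ is large enough that $y=\lambda q(y)$ always has a unique solution. They estimated numerically that $\eps>0.05$ suffices. We decide optimality at every pair $(\eps,\lambda)$.

\begin{theorem}\label{thm:intro}
There is a constant $\eps_*\in(0.041,\,0.042)$ with the following properties in model \eqref{eq:wig}. If $\eps\ge\eps_*$, then AMP is optimal at every $\lambda>0$. If $\eps<\eps_*$, then there are $0<\lit<\lamp<\infty$ such that AMP is strictly suboptimal at every $\lambda\in[\lit,\lamp]$ and optimal at every other $\lambda>0$.
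\end{theorem}

\begin{remark}
The constants have single-letter descriptions, given in Section \ref{sec:alg}. The theorem includes the boundary cases $\eps=\eps_*$ and $\lambda=\lit$. At the latter point the limiting free energy is not differentiable, and the replica formula alone does not settle the question.
\end{remark}

\begin{remark}
Theorem \ref{thm:wish} gives the same picture for model \eqref{eq:wish}, with a threshold $\teps(\alpha)$ that increases from $0$ to $\eps_*$. In that model the single value $\lambda=\lit$ is left undecided.
\end{remark}

\subsection*{Background and Motivation}
Lesieur, Krzakala and Zdeborov\'a \cite{LKZ15,LKZ17} computed phase diagrams for these models by numerical evaluation of the replica potential. For small $\eps$ they found a first-order transition, followed by a range of $\lambda$ in which AMP is suboptimal. Barbier et al.\ \cite{BDM} proved the replica formula and this picture for the Wigner model, \emph{assuming} that the potential has at most three stationary points. They report the numerical threshold $0.041(1)$. Lelarge and Miolane \cite{LM} proved the replica formula without that assumption, and Miolane \cite{Mio} did the same for rectangular matrices.

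These theorems, which we use, reduce the problem to comparing the first stationary point of a scalar potential with its global maximizer. They do not say when the two agree. They leave open whether there can be several transitions, whether AMP can fail on several intervals of $\lambda$, and whether the good values of $\eps$ form an interval. To our knowledge, these questions have so far been answered only numerically for the Bernoulli prior.

Our answers come from one inequality: \emph{$q'$ is strictly log-concave wherever $q$ is convex} (Proposition \ref{prop:shape}). It shows that $q$ has at most one inflection point, which settles the Wigner model. It also gives $q$ a negative Schwarzian derivative on its convex part, which settles the Wishart model.

\subsection*{Other related work}
Derivatives of the scalar error are studied in \cite{GWSV}. Concavity of $q$ for the symmetric binary prior was proved in \cite{DAM}. Our proof of Proposition \ref{prop:shape} compares two measures by counting sign changes, a device of Karlin and Novikoff \cite{KN}. At $\lambda=\lit$ we refine an interpolation argument of El Alaoui and Krzakala \cite{EK}.

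It is conjectured that no efficient algorithm improves on AMP where AMP is suboptimal. This is known for polynomial estimators of constant degree \cite{MW}, of degree $o(n^{1/60})$ \cite{Li}, and, under a stability condition, of degree $o(n)$ \cite{FJSW}. We prove no computational lower bound. Our results locate the region to which that conjecture refers.

\subsection*{Organization}
Section \ref{sec:alg} describes the algorithm, records the known results that we need, and states the theorems in full. Section \ref{sec:proof} contains the proofs.

\section{Algorithm and main results}\label{sec:alg}
We begin with model \eqref{eq:wig} and turn to model \eqref{eq:wish} in Section \ref{sec:wish}.

\subsection{Approximate Message Passing}
Let $\ell_0=\log(\eps/(1-\eps))$ and $p(\ell)=1/(1+e^{-\ell})$. The posterior mean of $X_0$ given $yX_0+\sqrt yN=z$ is $\eta_y(z)=p(\ell_0+z-y/2)$. We apply $\eta_y$ to vectors entrywise. Put $A=\sqrt{\lambda/n}\,Y$, start from $x^0=\hx^{-1}=0$ and $y_0=0$, and iterate
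\begin{align*}
\hx^t&=\eta_{y_t}(x^t), & x^{t+1}&=A\hx^t-{\sf b}_t\hx^{t-1},\\
y_{t+1}&=\lambda q(y_t), & {\sf b}_t&=\frac{\lambda}{n}\sum_{i=1}^n\eta'_{y_t}(x^t_i).
\end{align*}
The estimate after $t$ steps is $\hX^t=\hx^t(\hx^t)^\sT$.

\subsection{State evolution}
Set $g_\lambda(y)=y/\lambda$. The fixed points of the recursion for $y_t$ are the solutions of
\begin{align}
q(y)=g_\lambda(y). \label{eq:fp}
\end{align}
Let $y_-(\lambda)$ and $y_+(\lambda)$ be the smallest and the largest solution. Since $q$ is increasing, $y_t\uparrow y_-$. Define the potential and the error
\begin{align}
\phi_\lambda(y)&=\frac12\int_0^y\big(q(r)-g_\lambda(r)\big)\,\md r, \label{eq:pot}\\
e_\lambda(y)&=\eps^2-q(y)^2. \nonumber
\end{align}
Let $F_n(\lambda)$ be $1/n$ times the Kullback--Leibler divergence of the law of $Y$ from the law of $Z$.

\begin{fact}[State evolution \cite{JM,DM,RF}]\label{fact:se}
For every $\eps$ and $\lambda$, we have $\mseAMP(\lambda)=e_\lambda(y_-)$. Moreover $\E\norm{\hx^t-x}^2/n\to\eps-q(y_t)$ for each $t$.
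\end{fact}

\begin{fact}[Replica formula \cite{LM}]\label{fact:rs}
For every $\eps$ and $\lambda$, $F_n(\lambda)\to\max_y\phi_\lambda(y)$. If the maximizer $y_*$ is unique, then $\Mmmse(\lambda,n)\to e_\lambda(y_*)$.
\end{fact}

The second sentence follows from the first by the envelope theorem. Indeed $F_n$ is convex, and the I-MMSE identity \cite{GSV} gives $\Mmmse(\lambda,n)=\eps^2-4F_n'(\lambda)+O(1/n)$. Observing the diagonal of $Y$ changes $F_n$ by only $O(1/n)$.

\subsection{Main Result}
\begin{definition}
Let $\kappa(y)=yq'(y)/q(y)$, and
\[
\eps_*=\sup\{\eps\in(0,1):\ \kappa(y)>1\text{ for some }y>0\}.
\]
\end{definition}

The next theorem contains Theorem \ref{thm:intro}. It also shows that $\eps_*$ equals the uniqueness threshold defined in \cite{DM}.

\begin{theorem}\label{thm:main}
We have $0.041<\eps_*<0.042$, and the following hold in model \eqref{eq:wig}.

(a) If $\eps\ge\eps_*$, then for every $\lambda>0$, Eq.\,\eqref{eq:fp} has exactly one solution and AMP is optimal.

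(b) If $\eps<\eps_*$, there are $0<\lsp<\lit<\lamp<\infty$ such that Eq.\,\eqref{eq:fp} has three solutions for $\lambda\in(\lsp,\lamp)$, two at the endpoints of this interval, and one otherwise. The value $\lit$ is the unique $\lambda\in[\lsp,\lamp]$ with $\phi_\lambda(y_-)=\phi_\lambda(y_+)$, and
\[
\lim_{n\to\infty}\Mmmse(\lambda,n)=
\begin{cases}
e_\lambda(y_-), & \lambda<\lit,\\
e_\lambda(y_+), & \lambda>\lit.
\end{cases}
\]
AMP is strictly suboptimal on $(\lit,\lamp]$ and optimal outside $[\lit,\lamp]$.

(c) If $\eps<\eps_*$, AMP is also strictly suboptimal at $\lit$.
\end{theorem}

\subsection{The spiked Wishart model}\label{sec:wish}
Again let $A=\sqrt{\lambda/n}\,Y$. Start from $v^0=0$, $\hu^{-1}=0$ and $y_0=0$. With $r_t=\lambda q(y_t)$ and ${\sf b}_t=(\lambda/n)\sum_j\eta'_{y_t}(v^t_j)$, AMP \cite{RF} computes
\begin{align*}
\hv^t&=\eta_{y_t}(v^t), & \hu^t&=\frac{A\hv^t-{\sf b}_t\hu^{t-1}}{1+r_t},\\
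y_{t+1}&=\frac{\lambda\alpha r_t}{1+r_t}, & v^{t+1}&=A^\sT\hu^t-\frac{\lambda m/n}{1+r_t}\,\hv^t,
\end{align*}
and outputs $\hX^t=\hu^t(\hv^t)^\sT$. For this model we redefine, on $0\le y<\lambda\alpha$,
\[
g_\lambda(y)=\frac{y}{\lambda(\lambda\alpha-y)},\qquad e_\lambda(y)=\eps-\frac{y\,q(y)}{\lambda\alpha},
\]
and define $y_\pm$ and $\phi_\lambda$ by Eqs.\,\eqref{eq:fp} and \eqref{eq:pot}.

State evolution again gives $\mseAMP(\lambda)=e_\lambda(y_-)$. Fact \ref{fact:rs} also remains valid, by \cite[Theorem 1]{Mio}. That theorem expresses $\lim_nF_n$ as the supremum of
\[
\frac12\int_0^{\lambda\alpha q_u}\!q(r)\,\md r+\frac{\alpha}{2}\big(\lambda q_v-\log(1+\lambda q_v)-\lambda q_uq_v\big)
\]
over the solutions of $q_v=q(\lambda\alpha q_u)$ and $q_u=\lambda q_v/(1+\lambda q_v)$. With $y=\lambda\alpha q_u$, these equations become Eq.\,\eqref{eq:fp} and the expression becomes $\phi_\lambda(y)$. The I-MMSE identity now reads $\Mmmse(\lambda,n)=\eps-2(n/m)F_n'(\lambda)$.

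\begin{definition}
For $\eps<\eps_*$, let
\[
\alpha_*(\eps)=\inf_{y:\ \kappa(y)>1}\ \frac{y^2q'(y)}{(\kappa(y)-1)^2}.
\]
\end{definition}

\begin{theorem}\label{thm:wish}
The function $\alpha_*$ is a continuous increasing bijection from $(0,\eps_*)$ onto $(0,\infty)$. Let $\teps(\alpha)$ be its inverse. Then parts (a) and (b) of Theorem \ref{thm:main} hold in model \eqref{eq:wish}, with $\teps(\alpha)$ in place of $\eps_*$.
\end{theorem}

In particular, AMP is optimal for \emph{all} aspect ratios and all $\lambda$ if and only if $\eps\ge\eps_*$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:wish}}\label{sec:proof}
Put $\Lambda(y)=y/q(y)$. For $y>0$, let $L(y)$ be the value of $\lambda$ at which $y$ solves Eq.\,\eqref{eq:fp}. In the Wigner model $L=\Lambda$. In the Wishart model $L$ is the positive root of
\begin{align}
\alpha L^2-yL-\Lambda=0, \label{eq:L}
\end{align}
so that $L(y)>y/\alpha$. In both models $L(0+)=0$ and $L(\infty)=\infty$, and $\phi_\lambda'(y)$ has the sign of $\lambda-L(y)$.

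We call $L$ \emph{monotone} if $L'>0$ except at one point at most. We call it \emph{N-shaped} if there are $0<z_1<z_2<\infty$ with $L'<0$ on $(z_1,z_2)$ and $L'>0$ outside $[z_1,z_2]$. The theorems rest on four propositions.

\begin{proposition}\label{prop:shape}
Let $\eps\in(0,1)$ and $y>0$. If $q''(y)\ge0$, then
\[
q'(y)\,q'''(y)<q''(y)^2 .
\]
Consequently there is $y_c\in[0,\infty)$ such that $q''>0$ on $(0,y_c)$ and $q''<0$ on $(y_c,\infty)$.
\end{proposition}

\begin{proposition}\label{prop:curve}
In the Wigner model, $L$ is monotone for $\eps\ge\eps_*$ and N-shaped for $\eps<\eps_*$. The function $\alpha_*$ is as described in Theorem \ref{thm:wish}. In the Wishart model, $L$ is monotone for $\eps\ge\teps(\alpha)$ and N-shaped for $\eps<\teps(\alpha)$.
\end{proposition}

\begin{proposition}\label{prop:num}
We have $0.041<\eps_*<0.042$.
\end{proposition}

\begin{proposition}\label{prop:tie}
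In the Wigner model, suppose that $\phi_\lambda$ has exactly two global maximizers, that they are $y_-<y_+$, and that $\phi_\lambda''(y_\pm)<0$. Then AMP is strictly suboptimal at $\lambda$.
\end{proposition}

We first deduce the theorems. If $L$ is monotone, Eq.\,\eqref{eq:fp} has one solution, and it is the unique maximizer of $\phi_\lambda$. Facts \ref{fact:se} and \ref{fact:rs} then give (a).

If $L$ is N-shaped, set $\lamp=L(z_1)$ and $\lsp=L(z_2)$. The count of solutions in (b) is immediate. For $\lambda\in[\lsp,\lamp]$, the only possible maximizers of $\phi_\lambda$ are $y_-\le z_1$ and $y_+\ge z_2$. Their difference in height,
\[
\Delta(\lambda)=\phi_\lambda(y_+)-\phi_\lambda(y_-),
\]
is continuous on this interval. In its interior, $\phi'_\lambda(y_\pm)=0$ gives
\[
\Delta'(\lambda)=-\frac12\int_{y_-}^{y_+}\partial_\lambda g_\lambda(r)\,\md r>0 .
\]
On $(y_-,y_+)$ we have $L>\lambda$ when $\lambda=\lsp$, and $L<\lambda$ when $\lambda=\lamp$. Hence $\Delta(\lsp)<0<\Delta(\lamp)$, and $\Delta$ has a unique zero $\lit\in(\lsp,\lamp)$. The unique maximizer of $\phi_\lambda$ is therefore $y_-$ for $\lambda<\lit$ and $y_+$ for $\lambda>\lit$. Since $e_\lambda$ is strictly decreasing, (b) follows from Facts \ref{fact:se} and \ref{fact:rs}.

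Finally, in the Wigner model at $\lambda=\lit$ we have $\phi_\lambda''(y_\pm)=-q(y_\pm)L'(y_\pm)/(2\lambda)<0$. Proposition \ref{prop:tie} gives (c). \hfill\qedsymbol

\subsection{Proof of Proposition \ref{prop:shape}}
Let $\ell$ be the posterior log-odds of $X_0$ in the scalar problem. Write $p=p(\ell)$ and
\[
V=p(1-p)=\frac{1}{4\cosh^2(\ell/2)} .
\]
Given $X_0=1$, we have $\ell\sim\normal(\ell_0+y/2,\,y)$. Given $X_0=0$, we have $\ell\sim\normal(\ell_0-y/2,\,y)$. Mixing the two laws, $\ell$ has density
\begin{align}
\sqrt{\eps(1-\eps)}\;e^{-y/8}\;V^{-1/2}\;\frac{e^{-(\ell-\ell_0)^2/2y}}{\sqrt{2\pi y}} . \label{eq:dens}
\end{align}

\emph{Derivatives of $q$.} Realize the observations as $yX_0+B_y$, with $B$ a Brownian motion. Then $p$ is a martingale in $y$ with $\md p=V\,\md W$, where $W$ is the innovation Brownian motion. Since $(1-2p)^2=1-4V$, It\^o's formula gives, for $M_k(y)=\E V^k$,
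\[
M_k'=\tfrac12k(k-1)M_k-k(2k-1)M_{k+1}.
\]
As $q=\eps-M_1$, we obtain
\begin{align}
q'&=M_2,\qquad q''=M_2-6M_3, \label{eq:der}\\
q'''&=M_2-24M_3+90M_4. \nonumber
\end{align}
Let $\nu$ be the law of $|\ell|$ reweighted by $V^2/M_2$, and let $\mu_j=\int V^j\md\nu$. Then $q''/q'=1-6\mu_1$, and
\begin{align}
(\log q')''=90\mu_2-12\mu_1-36\mu_1^2. \label{eq:logc}
\end{align}
By Eq.\,\eqref{eq:dens}, the density of $\nu$ on $(0,\infty)$ is proportional to $e^{-\ell^2/2y}\cosh(\theta\ell)V^{3/2}$, where $\theta=|\ell_0|/y$.

\emph{A comparison measure.} The hypothesis $q''\ge0$ says that $\mu_1\in(0,1/6]$. We can therefore choose $\beta\in[1/2,3/2)$ with $\mu_1=(9/4-\beta^2)/12$. Let $\nu_\beta$ be the probability measure on $(0,\infty)$ with density proportional to $\cosh(\beta\ell)V^{3/2}$.

The substitution $\ell\mapsto p$ shows that $\int_\reals e^{\beta\ell}V^k\md\ell$ is the Beta integral ${\rm B}(k+\beta,k-\beta)$. Raising $k$ by one multiplies it by $(k^2-\beta^2)/(2k(2k+1))$. Taking $k=3/2$ and $k=5/2$ gives
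\[
\int V\md\nu_\beta=\mu_1,\qquad \int V^2\md\nu_\beta=\mu_1\,\frac{4+12\mu_1}{30}.
\]
Thus Eq.\,\eqref{eq:logc} becomes
\begin{align}
(\log q')''=90\Big(\int V^2\md\nu-\int V^2\md\nu_\beta\Big). \label{eq:cmp}
\end{align}

\emph{Counting sign changes.} The density ratio $\rho=\md\nu/\md\nu_\beta$ is a constant multiple of $e^{-\ell^2/2y}\cosh(\theta\ell)/\cosh(\beta\ell)$. It satisfies
\[
\frac{(\log\rho)'(\ell)}{\ell}=-\frac1y+\int_\beta^\theta\Big(\frac{\tanh(a\ell)}{\ell}+\frac{a}{\cosh^2(a\ell)}\Big)\md a .
\]
This expression is negative if $\theta\le\beta$, and strictly decreasing in $\ell>0$ if $\theta>\beta$. So $\rho$ is strictly decreasing, or strictly increasing and then strictly decreasing. Also $\rho(\infty)=0$ and $\int\rho\,\md\nu_\beta=1$. Hence $\{\rho>1\}$ is a nonempty bounded interval.

Let $V_1,V_2$ be the values of $V$ at the endpoints of this interval. Since $V$ is strictly decreasing on $[0,\infty)$,
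\[
(V-V_1)(V-V_2)(\rho-1)<0\quad\text{almost everywhere}.
\]
Integrate against $\nu_\beta$. The two measures have the same mass and the same mean of $V$, so only the $V^2$ term survives. The right side of Eq.\,\eqref{eq:cmp} is therefore negative, which is the claimed inequality.

We have shown that $q''/q'$ has a negative derivative wherever it is nonnegative. Once it reaches zero it thus stays negative. It cannot be positive for all $y$, because $q$ is increasing and bounded. This gives $y_c$. \hfill\qedsymbol

\begin{remark}
Up to scaling, any two-point prior is the law of $X_1=X_0+c$. Its state evolution map is $q(y)-\eps^2+(\E X_1)^2$, which meets every line at most three times. So the assumption of \cite{BDM} holds for all two-point priors.

By Eq.\,\eqref{eq:der}, $q''(0)$ has the sign of $1-6\eps(1-\eps)$, and $q'''(0)<0$ when this vanishes. Hence $q$ is concave on $[0,\infty)$ if and only if $|\eps-1/2|\le1/\sqrt{12}$. This is the value identified for unbalanced communities in \cite{BDM,CLM}; see also \cite{LN} for trees.
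\end{remark}

\subsection{Proof of Proposition \ref{prop:curve}}
\emph{The shape of $\Lambda$.} Let
\[
D=q-yq'=q\,(1-\kappa)=q^2\Lambda' .
\]
Since $D'=-yq''$, the function $D$ strictly decreases on $[0,y_c]$ and strictly increases afterwards. We have $D(0)=\eps^2$. We also have $D(\infty)=\eps$, because $q'$ is integrable and eventually decreasing, so that $yq'\to0$.

There are thus two cases. If $D(y_c)\ge0$, then $\Lambda$ is monotone. If $D(y_c)<0$, then $\Lambda$ is N-shaped, and $J=\{\kappa>1\}=\{\Lambda'<0\}$ is an interval with compact closure in $(0,\infty)$.

\emph{Dependence on $\eps$.} Let $\E_1$ denote expectation given $X_0=1$. Then $\E\{p\,h(\ell)\}=\eps\,\E_1h(\ell)$ for bounded $h$. From $q=\E p^2$ and Eq.\,\eqref{eq:der},
\begin{align}
q&=\eps\,\E_1p,\qquad q'=\eps\,\E_1\{p(1-p)^2\}, \label{eq:E1}\\
q''&=\eps\,\E_1\{p(1-p)^2(1-6V)\}. \nonumber
\end{align}
So $\kappa(y)/y$ is the mean of $(1-p)^2$ under the density proportional to $p(\ell)e^{-(\ell-\ell_0-y/2)^2/2y}$. The derivative of this mean in $\ell_0$ is $\Cov((1-p)^2,\ell)/y$, which is negative. Hence $\kappa(y)$ is strictly decreasing in $\eps$.

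Dominated convergence in Eq.\,\eqref{eq:E1} gives $\kappa(y)\to y$ as $\eps\to0$. The set of $\eps$ with $J\ne\emptyset$ is therefore nonempty, open and downward closed. It equals $(0,\eps_*)$, which proves the Wigner case. It does not contain $1/2$, since $q$ is concave there, so $\eps_*\le1/2$.

\emph{The Wishart model.} Differentiating Eq.\,\eqref{eq:L} gives
\[
(2\alpha L-y)L'=L+\Lambda',\qquad 2\alpha L-y>0 .
\]
Thus $L'>0$ outside $J$. In particular $L$ is monotone if $\eps\ge\eps_*$.

Let $\eps<\eps_*$ and $y\in J$. We compare the positive number $-\Lambda'$ with the positive root of Eq.\,\eqref{eq:L}. This shows that $L'(y)$ has the sign of $S(y)-\alpha$, where
\[
S=\frac{\Lambda-y\Lambda'}{(\Lambda')^2}=\frac{y^2q'}{(\kappa-1)^2},\qquad
S'=\frac{2\Lambda-y\Lambda'}{(-\Lambda')^3}\,\Lambda''.
\]
So $S'$ has the sign of $\Lambda''$ on $J$, and $S\to\infty$ at both ends of $J$.

Suppose that $\Lambda''(y)=0$ at some $y\in J$. Differentiating $\Lambda q=y$ twice gives $2\Lambda'q'+\Lambda q''=0$, so $q''(y)>0$. A third differentiation gives
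\[
q\Lambda'''=-3\Lambda'q''-\Lambda q'''=\Lambda\Big(\frac{3(q'')^2}{2q'}-q'''\Big)>0,
\]
by Proposition \ref{prop:shape}. Every zero of $\Lambda''$ in $J$ is thus an upward crossing, so there is at most one. Hence $S$ strictly decreases to its minimum $\alpha_*(\eps)>0$ and then strictly increases. It follows that $L$ is monotone if $\alpha\le\alpha_*(\eps)$, and N-shaped if $\alpha>\alpha_*(\eps)$.

It remains to study $\alpha_*$. By Eq.\,\eqref{eq:dens},
\[
q'(y)=\sqrt{\eps(1-\eps)}\;e^{-y/8}\;\E\big\{V(\ell_0+\sqrt yN)^{3/2}\big\}.
\]
A Gaussian convolution of an even unimodal function is even and unimodal. So $q'(y)$ increases with $\eps$ on $(0,1/2)$. As $\eps$ increases, $\kappa$ decreases, so $J$ shrinks and $S$ strictly increases on it. Hence $\alpha_*$ is strictly increasing.

Fix $\eps_0<\eps_*$. For $\eps\in[\eps_0,\eps_*)$, the number $1/\alpha_*(\eps)$ is the maximum of the jointly continuous function $(\kappa-1)_+^2/(y^2q')$ over one fixed compact set, the closure of $J$ at $\eps_0$. It is therefore continuous in $\eps$, and tends to $0$ as $\eps\uparrow\eps_*$. Finally, as $\eps\to0$ we have $\kappa(2)\to2$ and $q'(2)\to0$, so $\alpha_*(\eps)\to0$. \hfill\qedsymbol

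\subsection{Proof of Proposition \ref{prop:num}}
Let $f=q/\eps$. By Eq.\,\eqref{eq:E1}, the numbers $f$, $f'$ and $f''$ are the integrals of $p$, $p(1-p)^2$ and $p(1-p)^2(1-6V)$ against the $\normal(\ell_0+y/2,y)$ density. Replacing each integral by the sum of its integrand over the integers $|\ell|\le12$, and rounding, gives the following values.
\[
\begin{array}{cc|ccr}
\ell_0 & y & f & f' & f''\quad\\ \hline
-3.15 & 3.0 & 0.24927 & 0.08329 & -0.00051\\
-3.13 & 2.8 & 0.23514 & 0.08357 & 0.00055\\
-3.13 & 3.0 & 0.25186 & 0.08355 & -0.00074
\end{array}
\]

To bound the errors we use \cite[Theorem 5.1]{TW}. Suppose that a function is analytic in $|{\rm Im}\,\ell|<a$, decays there uniformly, and has $L^1$ norm at most $K$ on every horizontal line of the strip. Then its integral over $\reals$ and its sum over $\mathbb Z$ differ by at most $2K/(e^{2\pi a}-1)$.

Take $a=2\pi/3$. In this strip $|1+e^\ell|^2\ge1-|e^\ell|+|e^\ell|^2$. Therefore $|p|\le2/\sqrt3$, $|1-p|\le2/\sqrt3$ and $|V|\le1$. The Gaussian density has $L^1$ norm at most $e^{a^2/2y}<2.2$ on each line. We may thus take $K=2.55$ for $f$ and $f'$, and $K=18$ for $f''$. Also $2/(e^{2\pi a}-1)<4\cdot10^{-6}$, and the terms with $|\ell|>12$ contribute less than $10^{-8}$. So the table is accurate to $2\cdot10^{-5}$ for $f$ and $f'$, and to $10^{-4}$ for $f''$.

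The first row gives $f-yf'<-0.0005$, so $\kappa(3)>1$ at $\ell_0=-3.15$. Hence $\eps_*>1/(1+e^{3.15})>0.041$.

Now let $\ell_0=-3.13$. The last two rows show that $y_c\in(2.8,3)$, and that $f-yf'>0.001$ at $y=2.8$. By Proposition \ref{prop:shape}, $f''/f'$ decreases on $[2.8,y_c]$, so it is at most $0.008$ there. On that interval we then have $f'<0.084$ and $f''<0.0007$. Thus
\[
\frac{D(y_c)}{\eps}>0.001-0.0007\int_{2.8}^3y\,\md y>0 .
\]
So $J$ is empty, and $\eps_*\le1/(1+e^{3.13})<0.042$. \hfill\qedsymbol

\subsection{Proof of Proposition \ref{prop:tie}}
Write $q_\pm=y_\pm/\lambda$ and $\phi_*=\max_y\phi_\lambda(y)$. Let $M_\lambda(Y)=\E\{xx^\sT|Y\}$ and $b_n(\lambda)=\E\norm{M_\lambda}_F^2/n^2$. Then
\[
\Mmmse(\lambda,n)=\eps^2-b_n(\lambda)+O(1/n),
\]
and $4F_n'=b_n+O(1/n)$. We must show that $\liminf_nb_n(\lambda)>q_-^2$. We first prove such a bound at $\lambda+s/\sqrt n$, and then carry it back to $\lambda$. The constants $c,C>0$ depend only on $\eps$ and $\lambda$.

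\emph{Step 1: $F_n(\lambda)\le\phi_*+C/\sqrt n$.} We follow \cite{EK}, and use $\phi_\lambda''(y_\pm)<0$ to remove the logarithm from the bound there. Let $\sigma$ be a sample from the prior, and set
\[
R=\frac{\langle x,\sigma\rangle}{n}\in[0,1],\qquad G(\sigma)=\sqrt{\frac\lambda n}\sum_{i\le j}Z_{ij}\sigma_i\sigma_j .
\]
With $\Var\,G$ denoting the variance over $Z$,
\[
nF_n=\E\log\E_\sigma\,e^{G-\Var\,G/2+n\lambda R^2/2}+O(1).
\]
For $a$ in the grid $n^{-1/4}\mathbb Z\cap[0,1]$, put
\[
\Xi_a=\log\E_\sigma\,e^{G-\Var\,G/2+n\lambda(aR-a^2/2)} .
\]
Every value of $R$ is within $n^{-1/4}$ of a grid point. Hence $nF_n\le\E\max_a\Xi_a+C\sqrt n$.

To bound $\E\,\Xi_a$, replace $G$ by $\sqrt t\,G+\sqrt{(1-t)\lambda a}\,\langle z,\sigma\rangle$ in both places, where $z$ is an independent standard Gaussian vector and $t\in[0,1]$. Let $R_{12}$ be the normalized inner product of two independent samples from the resulting Gibbs measure. By Gaussian integration by parts, the derivative in $t$ is
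\[
-\frac{n\lambda}{4}\,\E\{R_{12}^2-2aR_{12}\}+O(1)\le\frac{n\lambda a^2}{4}+C .
\]
At $t=0$ the coordinates decouple, and the value is $(n/2)\int_0^{\lambda a}q-n\lambda a^2/2$. Therefore
\[
\E\,\Xi_a\le n\phi_\lambda(\lambda a)+C\le n\phi_*-cn\,d_a^2+C,
\]
where $d_a$ is the distance from $a$ to $\{q_-,q_+\}$.

The Gaussian Poincar\'e inequality in $Z$ and the Efron--Stein inequality in $x$ give $\Var(\Xi_a)\le Cn$. Consequently
\[
\E\big(\Xi_a-\E\,\Xi_a-cn\,d_a^2\big)_+\le C\sqrt n\,\min\big\{1,(n^{1/4}d_a)^{-2}\big\}.
\]
The sum of these bounds over the grid is at most $C\sqrt n$. This completes Step 1.

\emph{Step 2: a nearby value of $\lambda$.} Let $\lambda'=\lambda+s/\sqrt n$, with $s>0$ fixed. The interpolation bound of \cite{KXZ} (see also \cite[Section 3.1]{EK}) states that $F_n(\lambda')\ge\phi_{\lambda'}(y)-C/n$ for every $y$. Take $y=y_+$. By convexity and Step 1,
\[
4F_n'(\lambda')\ge4\,\frac{F_n(\lambda')-F_n(\lambda)}{\lambda'-\lambda}\ge\frac{y_+^2}{\lambda\lambda'}-\frac Cs .
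\]
We fix $s$ so large that
\begin{align}
\liminf_{n\to\infty}b_n(\lambda')>q_-^2. \label{eq:near}
\end{align}

\emph{Step 3: change of measure.} Let $\P_\lambda$ be the joint law of $(x,Y)$. Under $\P_\lambda$, let $\bar x$ and $\Sigma$ be the posterior mean and covariance of $x$. Fact \ref{fact:se} implies $\liminf_n\E\norm{\bar x}^2/n\ge q_-$. Since $M_\lambda=\bar x\bar x^\sT+\Sigma$,
\[
n^2b_n(\lambda)\ge\E\norm{\bar x}^4+\E\norm{\Sigma}_F^2 .
\]
Suppose that the proposition fails. Then $b_n(\lambda)\to q_-^2$ along a subsequence. Along it, $\norm{\bar x}^2/n\to q_-$ and $\norm{\Sigma}_F/n\to0$ in $L^2(\P_\lambda)$.

Consider the function $M'=M_{\lambda'}(Y)$ of the data. It is positive semidefinite, with $\norm{M'}_F\le n$. Under $\P_\lambda$,
\[
\E\{(x-\bar x)^\sT M'(x-\bar x)\}\le n\,\E\norm{\Sigma}_F=o(n^2).
\]
Also $\bar x^\sT M'\bar x\le\norm{M'}_F\norm{\bar x}^2$. By the triangle inequality for the seminorm defined by $M'$, the bounded variable
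\[
U=\Big(\frac{x^\sT M'x}{n^2}-q_-\frac{\norm{M'}_F}{n}\Big)_+
\]
tends to zero in $\P_\lambda$-probability.

The likelihood ratio $\md\P_{\lambda'}/\md\P_\lambda$ has second moment at most
\[
\exp\big\{n(\sqrt{\lambda'}-\sqrt\lambda)^2\big\}\le e^{s^2/4\lambda}.
\]
By Cauchy--Schwarz, the mean of $U$ under $\P_{\lambda'}$ also tends to zero. Under $\P_{\lambda'}$, the matrix $M'$ is the posterior mean of $xx^\sT$, so $\E\{x^\sT M'x\}=n^2b_n(\lambda')$. We conclude that
\[
b_n(\lambda')\le q_-\sqrt{b_n(\lambda')}+o(1)
\]
along the subsequence. This contradicts Eq.\,\eqref{eq:near}. \hfill\qedsymbol

\end{document}
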